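\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\title{Truthful Auctions with ROI-Constrained Bidders:\\
A Short Proof by Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\raggedbottom
\maketitle

\begin{abstract}
A bidder with a return-on-investment (ROI) constraint rejects any outcome
whose price is too large a share of its value. For bidders whose
valuations and ROI constraints are both private, Zhuang, Yu, Wang, Wang,
and Wang proved that truthfulness is equivalent to three conditions:
allocation monotonicity, a payment identity, and individual rationality.
We give a short, self-contained proof of this theorem. It truncates the
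two coordinates of a type at a common level, and replaces the six cases
and the almost-everywhere allocation lemmas of the original argument by
one comparison of Riemann sums. We also give a short proof of their
reduction of single-bidder mechanisms to convex pricing functions.
\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}

Advertisers often require each unit of spending to return a minimum amount
of value~\cite{GLP21}. A bidder with such a \emph{return-on-investment}
(ROI) constraint has two pieces of private information: what the item is
worth to her, and how much she may pay per unit of it. She can misreport
either one, and whether she can afford a misreport depends on the
mechanism. Myerson's description of truthful auctions~\cite{Myerson81}
therefore does not apply as it stands.

Zhuang et al.~\cite{ZYWWW26} found the description that does apply. Their
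main theorem, \cite[Theorem~3]{ZYWWW26}, says that a mechanism is truthful
exactly when it satisfies a monotonicity condition \textbf{(A1)}, a payment
identity \textbf{(P)}, and an individual rationality condition
\textbf{(IR)}. Most of the work lies in sufficiency. Their argument derives
five more allocation properties, four of them almost everywhere, and then
treats separately the six possible orderings of the coordinates of the true
type and the misreport.

We prove the same theorem, under the same assumptions, without these
properties or cases. The idea is to \emph{truncate} a type by lowering both
its valuation and its per-unit limit to at most a level $z$. The payment
identity says that a type's utility is the integral of the allocations of
its truncations. Truncation never raises the payment per unit. So if a
bidder can afford a misreport, then each of her truncations can afford
every lower truncation of that misreport. Condition \textbf{(A1)} now
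compares the two integrals directly, and the misreport gains nothing. The
whole proof, in both directions, is in Appendix~\ref{app:truthful}. It
needs nothing beyond the Riemann integrability of monotone functions.

We then turn to a single bidder and reprove \cite[Theorem~7]{ZYWWW26},
which says that a convex pricing function can collect at least as much from
every type as a given truthful mechanism. Writing the price as a convex
conjugate reduces this to examining one point of the menu. We do not
revisit the results of~\cite{ZYWWW26} on deterministic mechanisms or on
optimal prices.

\section{Auction Model}
\label{sec:model}

We use the model of~\cite{ZYWWW26}. One item is for sale to $n$ bidders.
Each has a valuation $v\in[0,\bar v]$ and an ROI constraint
$r\in[1,\bar r]$, where $\bar r>1$. She accepts a payment $p$ for an
allocation probability $x$ only if $p\le cx$, where $c=v/r$ is her
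\emph{unit-payment cap}. Her \emph{type} is the pair $t=(v,c)$, an element
of
\[
T=\{(v,c):0\le v\le\bar v,\ v/\bar r\le c\le v\}.
\]

A mechanism maps reported types to allocation probabilities, summing to at
most one, and to payments. All the conditions below concern one bidder and
are required for every profile of the others' reports. We therefore fix a
bidder and such a profile, and regard the mechanism as a pair of functions
$x:T\to[0,1]$ and $p:T\to[0,\infty)$. As in~\cite{ZYWWW26}, $x(0,0)=0$,
and $p(t)=0$ whenever $x(t)=0$. No continuity or measurability is assumed.

The \emph{unit payment} of a report $s$ is $q(s)=p(s)/x(s)$ if $x(s)>0$,
and $q(s)=0$ otherwise. Thus $p(s)=q(s)x(s)$. Type $t=(v,c)$ can
\emph{afford} $s$ if $q(s)\le c$. Her utility from reporting $s$ is
$vx(s)-p(s)$ if she can afford it, and $-\infty$ if she cannot. We write
\[
U(t)=vx(t)-p(t)=\bigl(v-q(t)\bigr)x(t).
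\]

A mechanism is \emph{truthful} if reporting one's own type always gives
nonnegative utility (individual rationality) and is always optimal
(dominant-strategy incentive compatibility). Because $c\le v$, a type that
can afford her own report has $U(t)\ge0$. Hence truthfulness amounts to the
following two conditions, for all $t=(v,c)$ and $s$ in $T$:
\begin{description}
    \item[(IR)] $q(t)\le c$;
    \item[(IC)] if $q(s)\le c$, then $vx(s)-p(s)\le U(t)$.
\end{description}

\section{Truthful Mechanisms}
\label{sec:truthful}

This section states the two necessary conditions and then the
characterization. Theorems~\ref{thm:allocation}--\ref{thm:characterization}
are due to Zhuang et al.~\cite{ZYWWW26} and are numbered as in their paper.
Complete proofs are in Appendix~\ref{app:truthful}.

\subsection{Allocation}

The first condition is the usual monotonicity in the valuation, imposed
only when the higher type can afford the lower type's report.

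\begin{theorem}\label{thm:allocation}
Every truthful mechanism satisfies, for all types $t=(v,c)$ and
$t'=(v',c')$,
\begin{description}
    \item[(A1)] if $v<v'$ and $q(t)\le c'$, then $x(t)\le x(t')$.
\end{description}
\end{theorem}

If this failed, each of the two types could afford the other's report, and
their incentive constraints would contradict each other.

\subsection{Payment}

The second condition expresses payments in terms of allocations. We
organize it around one operation on types.

\begin{definition}
The \emph{truncation} of $t=(v,c)$ at level $z\ge0$ is
\[
t\wedge z:=\bigl(\min\{v,z\},\ \min\{c,z\}\bigr).
\]
\end{definition}

\noindent
A truncation is again a type, since
$\min\{v,z\}/\bar r\le\min\{c,z\}\le\min\{v,z\}$. We have $t\wedge0=(0,0)$,
$t\wedge z=t$ for $z\ge v$, and $(t\wedge y)\wedge z=t\wedge\min\{y,z\}$.
For $z\le v$, the type $t\wedge z$ has valuation $z$ and cap $\min\{c,z\}$.

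\begin{theorem}\label{thm:payment}
Every truthful mechanism satisfies, for all $(v,c)\in T$,
\[
\emph{\textbf{(P)}}\quad
p(v,c)=vx(v,c)-\int_0^c x(z,z)\,dz-\int_c^v x(z,c)\,dz.
\]
\end{theorem}

The truncation $t\wedge z$ equals $(z,z)$ on $[0,c]$ and $(z,c)$ on
$[c,v]$. So \textbf{(P)} is equivalent to
\begin{equation}\label{eq:utility}
U(t)=\int_0^v x(t\wedge z)\,dz.
\end{equation}
Since $t\wedge z=t$ for $z\ge v$, it is also equivalent to
\begin{equation}\label{eq:payment}
p(t)=\int_0^\infty\bigl(x(t)-x(t\wedge z)\bigr)\,dz.
\end{equation}
We will use the first form for the true type and the second for the
misreport. In the second form, neither coordinate appears as a limit of
integration, so the order of the coordinates will not matter.

\subsection{Characterization}

For the converse we need one fact: truncating a type can only lower its
allocation and its unit payment.

\begin{lemma}\label{lem:truncation}
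Suppose $(x,p)$ satisfies \emph{\textbf{(A1)}}, \emph{\textbf{(P)}}, and
\emph{\textbf{(IR)}}. For every type $s$,
\begin{enumerate}
    \item $x(s\wedge z)$ is nondecreasing in $z$, and hence at most $x(s)$;
    \item $q(s\wedge y)\le q(s)$ for all $y\ge0$.
\end{enumerate}
\end{lemma}

\noindent
The first claim does not use \textbf{(P)}. Thus \textbf{(A1)} and
\textbf{(IR)} already guarantee that the integrals in \textbf{(P)} exist.

\begin{theorem}\label{thm:characterization}
Conditions \emph{\textbf{(A1)}}, \emph{\textbf{(P)}}, and
\emph{\textbf{(IR)}} are together necessary and sufficient for $(x,p)$ to
be truthful.
\end{theorem}

Sufficiency comes down to two inequalities. If $t=(v,c)$ can afford $s$,
then
\[
vx(s)-p(s)\ \le\ \int_0^v x(s\wedge z)\,dz\ \le\
\int_0^v x(t\wedge z)\,dz\ =\ U(t).
\]
The first discards the tail of the integral~\eqref{eq:payment}. The second
applies \textbf{(A1)} to the pairs of types shown in
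Figure~\ref{fig:truncation}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.6,font=\small]
    \fill[gray!25] (0,0) -- (3,3) -- (3,0.6) -- cycle;
    \draw (0,0) -- (3,3) -- (3,0.6) -- cycle;
    \draw[->] (0,0) -- (3.4,0) node[right] {valuation};
    \draw[->] (0,0) -- (0,3.2) node[above] {cap};
    \draw[line width=1.5pt] (0,0) -- (1.1,1.1) -- (2.4,1.1);
    \draw[line width=1.5pt,dashed] (1.1,1.1) -- (2.1,2.1) -- (2.75,2.1);
    \fill (2.4,1.1) circle (1.4pt) node[right=2pt] {$t$};
    \fill (2.75,2.1) circle (1.4pt) node[above=2pt] {$s$};
    \fill (1.5,1.5) circle (1.4pt) node[above left] {$s\wedge y$};
    \fill (1.9,1.1) circle (1.4pt) node[above=2pt] {$t\wedge z$};
    \draw[dotted] (1.5,1.5) -- (1.5,0) node[below] {$y$};
    \draw[dotted] (1.9,1.1) -- (1.9,0) node[below] {$z$};
\end{tikzpicture}
\caption{The truncations of a true type $t$ (solid) and of an affordable
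misreport $s$ (dashed after the paths separate). For $y<z$, the type
$t\wedge z$ can afford $s\wedge y$, even when $s\wedge y$ has the larger
cap.}
\label{fig:truncation}
\end{figure}

\section{Pricing Functions}
\label{sec:pricing}

Now let there be one bidder. A \emph{pricing function} is a continuous map
$\pi:[0,1]\to[0,\infty)$ with $\pi(0)=0$. Facing $\pi$, type $t=(v,c)$ buys
the largest quantity $a$ that maximizes $va-\pi(a)$ subject to
$\pi(a)\le ca$, except that type $(0,0)$ buys nothing. Her payment is
denoted $p_\pi(t)$. A mechanism is \emph{truthful on} $S\subseteq T$ if
\textbf{(IR)} and \textbf{(IC)} hold for all $t,s\in S$. The following is
\cite[Theorem~7]{ZYWWW26}.

\begin{theorem}\label{thm:pricing}
For every mechanism $(x,p)$ that is truthful on a set $S\subseteq T$, some
convex, nondecreasing pricing function $\pi$ with $\pi(1)\le\bar v$
satisfies $p_\pi(t)\ge p(t)$ for all $t\in S$.
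\end{theorem}

The proof, in Appendix~\ref{app:pricing}, looks at the menu point that the
bidder would choose if she had no cap. Under $\pi$ she moves toward that
point until she reaches it or her cap binds. In both events she pays at
least what she paid before. This argument is independent of
Section~\ref{sec:truthful}.

\section{Related Work}
\label{sec:related}

Golrezaei et al.~\cite{GLP21} design auctions under ROI constraints that
hold in expectation over types. For constraints that hold at every profile,
Lv et al.~\cite{LBZW23} characterize truthfulness when the ROI constraint
is public. Types are then one-dimensional, and the payment is Myerson's
payment less a rebate. Berzack et al.~\cite{BOT26} study a broad family of
constraints on single-parameter buyers, under which Myerson's lemma can
fail.

The closest work is that of Zhuang et al.~\cite{ZYWWW26}, whose proof of
Theorem~\ref{thm:characterization} is the only earlier one we know of. The
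cap representation, the unit payment, the three conditions, and the path of
integration in \textbf{(P)} are all theirs. Our necessity proofs condense
theirs. The first step for Theorem~\ref{thm:allocation} is the comparison
behind their Lemma~1, and for Theorem~\ref{thm:payment} we run Myerson's
envelope argument~\cite{Myerson81} once along the whole path, where they
run it on each of its two segments. Their Lemma~8 proves unit-payment
monotonicity on each segment, and Lemma~\ref{lem:truncation} is the version
for the whole path. Formula~\eqref{eq:payment} is the familiar reading of
Myerson's payment as the area above the allocation curve.

The new part is the sufficiency argument. Zhuang et al.\ compare
allocations at equal valuations, where \textbf{(A1)} says nothing. This
leads to their almost-everywhere properties \textbf{(A4)}--\textbf{(A7)},
in Lemmas~2 and~9, and each of their six cases draws on a different
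combination of properties. We compare the two paths at levels $y<z$, where
\textbf{(A1)} applies directly, whatever the positions of the two types.

With a private budget in place of an ROI constraint, Chawla et
al.~\cite{CMM11} describe incentive compatibility using Myerson's identity
at each fixed budget, and Che and Gale~\cite{CG00} reduce single-buyer
mechanisms to nonlinear prices. Our pricing function is the extended lower
convex envelope of~\cite{ZYWWW26}, written as the conjugate of an indirect
utility function. That use of convex duality is standard in mechanism
design; see Rochet~\cite{Rochet85}. It lets us avoid analyzing the contact
points of the envelope and extending its domain.

\section{Conclusion}

The characterization of truthful auctions for ROI-constrained bidders
follows from the envelope argument along truncations, together with the
observation that truncation preserves affordability. The proof uses only
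two features of the type space: caps lie between zero and the valuation,
and truncations of types are types. It therefore applies unchanged to any
type space with these features, including those with no upper bound on
valuations or on ROI constraints.

\appendix
\section{Proofs for Section~\ref{sec:truthful} (Truthful Mechanisms)}
\label{app:truthful}

Riemann sums below refer to the partition of $[0,v]$ into $k$ equal
intervals. For a monotone function, the left and right sums both converge
to the integral as $k\to\infty$.

\subsection*{Proof of Theorem~\ref{thm:allocation}}

Suppose $v<v'$ and $q(t)\le c'$, but $x(t')<x(t)$. By \textbf{(IC)} for
$t'$, and because $q(t')\le c'\le v'$,
\[
\bigl(v'-q(t)\bigr)x(t)\le\bigl(v'-q(t')\bigr)x(t')
\le\bigl(v'-q(t')\bigr)x(t).
\]
Dividing by $x(t)>0$ gives $q(t')\le q(t)\le c$. So \textbf{(IC)} applies
in both directions:
\[
v'\bigl(x(t)-x(t')\bigr)\le p(t)-p(t')\le v\bigl(x(t)-x(t')\bigr).
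\]
This contradicts $v<v'$.
\qed

\subsection*{Proof of Theorem~\ref{thm:payment}}

Fix $t=(v,c)$. For all $y,z\in[0,v]$ we have
\[
U(t\wedge z)\ \ge\ \bigl(z-q(t\wedge y)\bigr)x(t\wedge y)
\ =\ U(t\wedge y)+(z-y)\,x(t\wedge y).
\]
Indeed, if $q(t\wedge y)>z$, the middle term is nonpositive, while
$U(t\wedge z)\ge0$. Otherwise $q(t\wedge y)\le\min\{c,z\}$ by
\textbf{(IR)}, and the inequality is \textbf{(IC)} for $t\wedge z$. Using
it also with $y$ and $z$ exchanged gives, for $y<z$,
\[
(z-y)\,x(t\wedge y)\le U(t\wedge z)-U(t\wedge y)\le(z-y)\,x(t\wedge z).
\]
Hence $z\mapsto x(t\wedge z)$ is nondecreasing. Summing over the partition
places $U(t)-U(0,0)=U(t)$ between its left and right Riemann sums, which
proves~\eqref{eq:utility}.
\qed

\subsection*{Proof of Lemma~\ref{lem:truncation}}

Let $s=(w,d)$. For $y<z\le w$, condition \textbf{(IR)} gives
$q(s\wedge y)\le\min\{d,y\}\le\min\{d,z\}$, so
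$x(s\wedge y)\le x(s\wedge z)$ by \textbf{(A1)}. For $z\ge w$ we have
$s\wedge z=s$. This proves the first claim.

The second claim is trivial if $x(s\wedge y)=0$. Otherwise,
apply~\eqref{eq:payment} to $s\wedge y$ and to $s$, and divide by their
allocations:
\[
q(s\wedge y)=\int_0^y\Bigl(1-\frac{x(s\wedge z)}{x(s\wedge y)}\Bigr)dz
\ \le\ \int_0^\infty\Bigl(1-\frac{x(s\wedge z)}{x(s)}\Bigr)dz=q(s).
\]
The inequality holds because, by the first claim, $x(s\wedge y)\le x(s)$
and the second integrand is nonnegative.
\qed

\subsection*{Proof of Theorem~\ref{thm:characterization}}

A truthful mechanism satisfies \textbf{(IR)} by definition, and
\textbf{(A1)} and \textbf{(P)} by Theorems~\ref{thm:allocation}
and~\ref{thm:payment}. Conversely, assume these three conditions, and let
$t=(v,c)$ and $s$ be types with $q(s)\le c$. We verify \textbf{(IC)}.

Let $0\le y<z\le v$. Both coordinates of $s\wedge y$ are at most $y$, so
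its valuation is below $z$, and $q(s\wedge y)<z$ by \textbf{(IR)}. Also
$q(s\wedge y)\le q(s)\le c$ by Lemma~\ref{lem:truncation}. Since
$t\wedge z$ has valuation $z$ and cap $\min\{c,z\}$, condition
\textbf{(A1)} gives
\[
x(s\wedge y)\le x(t\wedge z).
\]
Thus each left Riemann sum of $x(s\wedge\cdot)$ on $[0,v]$ is at most the
corresponding right Riemann sum of $x(t\wedge\cdot)$, and the integrals are
ordered in the same way. Finally, the integrand of~\eqref{eq:payment} is
nonnegative, so $p(s)\ge\int_0^v\bigl(x(s)-x(s\wedge z)\bigr)dz$. Therefore
\[
vx(s)-p(s)\le\int_0^v x(s\wedge z)\,dz\le\int_0^v x(t\wedge z)\,dz=U(t),
\]
where the equality is~\eqref{eq:utility}.
\qed

\section{Proofs for Section~\ref{sec:pricing} (Pricing Functions)}
\label{app:pricing}

\subsection*{Proof of Theorem~\ref{thm:pricing}}

Let $K$ be the closure of $\{(x(s),p(s)):s\in S\}\cup\{(0,0)\}$. By
\textbf{(IR)}, it is a compact subset of $[0,1]\times[0,\bar v]$. Define
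\[
W(w)=\max_{(b,P)\in K}(wb-P),
\qquad
\pi(a)=\sup_{0\le w\le\bar v}\bigl(wa-W(w)\bigr).
\]
Since $W\ge0$ and $W(0)=0$, we have $\pi(0)=0$. As a supremum of affine
functions with slopes in $[0,\bar v]$, the function $\pi$ is convex,
nondecreasing, and $\bar v$-Lipschitz. In particular $\pi(1)\le\bar v$. The
definitions also give $\pi(b)\le P$ for every $(b,P)\in K$.

Fix $t=(v,c)\in S$. Type $(0,0)$ pays nothing in the original mechanism, so
assume $t\ne(0,0)$. We first find $(b,P)\in K$ with
\[
vb-P=W(v),\qquad b\ge x(t),\qquad P\ge p(t).
\]
If $W(v)=U(t)$, take $(x(t),p(t))$. Otherwise $W(v)>U(t)\ge0$, and we take
any maximizer. By \textbf{(IC)}, type $t$ cannot afford any menu point
sufficiently close to it, so $P\ge cb$. Then
\[
(v-c)b\ge vb-P>U(t)\ge(v-c)x(t).
\]
Hence $b>x(t)$ and $P\ge cb\ge cx(t)\ge p(t)$.

For every quantity $a$,
\[
va-\pi(a)\le W(v)=vb-P\le vb-\pi(b).
\]
Thus $\pi(b)=P$, and $b$ maximizes the concave function $va-\pi(a)$, which
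is therefore nondecreasing on $[0,b]$. Let $a^*$ be the largest
$a\in[0,b]$ with $\pi(a)\le ca$. The bidder buys at least $a^*$, so
$p_\pi(t)\ge\pi(a^*)$. Moreover $a^*\ge x(t)$, because
$\pi(x(t))\le p(t)\le cx(t)$. If $a^*=b$, then $\pi(a^*)=P\ge p(t)$. If
$a^*<b$, continuity gives $\pi(a^*)=ca^*\ge cx(t)\ge p(t)$.
\qed

\end{document}
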